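\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\rH}{\mathrm H}
\newcommand{\f}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ns}{\nabla_{\!\sigma}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\begin{document}

\title{Hardy constants in cones by averaging over dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\small {\bf Abstract.} Cora, Musina and Nazarov proved that the best constant
in the $L^p$ Hardy inequality with mixed weights in a cone is given by a
variational problem on the sphere, and that it is never attained. We deduce
both facts from H\"older's inequality on rays, with no use of compactness or
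of elliptic theory.}

\section{Introduction}

Let $p>1$, $a,b\in\R$ and $1\le k<d$, and write the points of $\R^d$ as
$z=(x,y)\in\R^{d-k}\times\R^k$. Given a nonempty open set $\C\subseteq\R^d$
which is invariant under positive dilations, we consider the Hardy constant
\[
m(\C)=\inf_{0\ne u\in C^\infty_c(\C)}\frac{E(u)}{N(u)},
\]
where
\[
E(u)=\int_\C|y|^a|z|^{-b}|\nabla u|^p\,dz,\qquad
N(u)=\int_\C|y|^a|z|^{-b-p}|u|^p\,dz .
\]
Put
\[
\Sigma_0=\{y=0\},\qquad \omega=\C\cap\Sp,\qquad \rH=\frac{d+a-b-p}{p}.
\]
As in \cite{CMN}, the only hypothesis is that the weights are locally
integrable in $\C$. An open cone containing the origin is the whole space, so
this means that
\begin{equation}\label{eq:hyp}
k+a>0\ \text{ if }\ \C\cap\Sigma_0\neq\emptyset,
\qquad\text{and}\qquad
\rH>0\ \text{ if }\ \C=\R^d .
\end{equation}
In particular $\omega$ may be irregular or disconnected, and $\rH$ is an
arbitrary real number when $\C\ne\R^d$.

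Our purpose is to give a short proof of the main result of Cora, Musina and
Nazarov \cite[Theorem 3]{CMN}. The case $a=0$ goes back to Nazarov
\cite{N1,N2}. In the statement, $d\mu=|\Pi\sigma|^a\,d\sigma$, where
$\Pi(x,y)=(0,y)$ and $d\sigma$ is the surface measure on $\Sp$.

\begin{Theorem}\label{T:main}
If \eqref{eq:hyp} holds, then $m(\C)$ is equal to
\[
\M(\omega):=\inf_{0\ne\f\in C^\infty_c(\omega)}
\frac{\displaystyle\int_\omega\big(|\ns\f|^2+\rH^2\f^2\big)^{p/2}\,d\mu}
{\displaystyle\int_\omega|\f|^p\,d\mu}.
\]
\end{Theorem}

The equality case of the same argument yields the companion result
\cite[Theorem 4]{CMN}. Let $\D$ be the completion of $C^\infty_c(\C)$ in the
norm $(E+N)^{1/p}$.

\begin{Theorem}\label{T:strict}
If \eqref{eq:hyp} holds, then $E(u)>m(\C)N(u)$ for every
$u\in\D\setminus\{0\}$.
\end{Theorem}

The substance of Theorem \ref{T:main} is the inequality $m(\C)\ge\M(\omega)$
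for $p\neq2$, when the energy does not split into a radial and an angular
part. In \cite{CMN} it is obtained from a ground state. A weighted compact
embedding on the sphere, derived from Hardy--Maz'ya inequalities, provides a
minimizer $\Phi$ for $\M(\omega)$. The function $|z|^{-\rH}\Phi(z/|z|)$ is
shown to solve a degenerate $p$-Laplace equation. Its positivity comes from
the nonlinear potential theory of $A_p$ weights, after $\Sigma_0$ has been
removed by a cut-off argument if $k+a\ge p$. Picone's inequality then gives
the bound. Non-attainment requires $C^{1,\alpha}$ regularity in addition. The
later papers \cite{HY,MN} on mixed weights also work with positive solutions
and Picone-type inequalities.

We go in the opposite direction, from the cone to the sphere, and none of these
steps is needed. To an arbitrary test function $u$ we associate
\begin{equation}\label{eq:U}
U(z)=\Big(\int_0^\infty|u(tz)|^p\,t^{p\rH-1}\,dt\Big)^{1/p}.
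\end{equation}
This function is homogeneous of degree $-\rH$, so on the sphere
$|\nabla U|^p$ is exactly the integrand in the numerator of $\M(\omega)$. By
H\"older's inequality, the quotient of $U|_{\Sp}$ is at most $E(u)/N(u)$.

The estimate of the gradient of an $L^p$ mean by the $L^p$ mean of the
gradients is classical. It is often called hidden convexity; see
\cite{HO,BBL} for $p=2$, \cite{BK} for general $p$, and \cite{BF} for its
history and its equivalence with Picone's inequality. Means over the orbits
of a group have been used to prove symmetry of minimizers, for instance in
\cite{Ch}. The slowly varying cut-off that gives $m(\C)\le\M(\omega)$ is
standard as well, compare \cite[Lemma 2.4]{Br}. What this note adds is the
observation that the mean \eqref{eq:U} over the dilation group replaces the
ground state in both theorems.

Section \ref{S:prel} records two elementary lemmas, and Section
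\ref{S:proofs} contains the proofs of the theorems.

\medskip
{\small\noindent
{\bf Notation.} We put $d\nu=t^{p\rH-1}dt$ on $(0,\infty)$, and write
$\|\cdot\|$ for the norm of $L^p(\nu)$, for both scalar and $\R^d$-valued
functions. The expression $|s|^{p-2}s$ is $0$ at $s=0$. Results of
\cite{CMN,MN} are quoted with the numbering of the arXiv versions.}

\section{Preliminaries}\label{S:prel}

Given a function $u$ and a point $z\neq0$, we set
\[
f_z(t)=u(tz),\qquad F_z(t)=t\,(\nabla u)(tz)\qquad(t>0).
\]
Thus $F_z(t)$ is the gradient of $f_z(t)$ with respect to $z$. Since
$p\rH=d+a-b-p$, polar coordinates give
\begin{equation}\label{eq:polar}
N(u)=\int_\omega\|f_\sigma\|^p\,d\mu,\qquad
E(u)=\int_\omega\|F_\sigma\|^p\,d\mu .
\end{equation}
The measure $\mu$ is finite on compact subsets of $\omega$. Indeed, by
\eqref{eq:hyp}, either its density is continuous on $\omega$, or $k+a>0$ and
$|y|^a$ is integrable over $\{1<|z|<2\}$.

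The first lemma is H\"older's inequality, with its equality case.

\begin{Lemma}\label{L:holder}
For $f\in L^p(\nu)\setminus\{0\}$ and $F\in L^p(\nu;\R^d)$, let
\[
A(f,F)=\|f\|^{1-p}\int_0^\infty|f|^{p-2}f\,F\,d\nu\in\R^d .
\]
Then $|A(f,F)|\le\|F\|$. If equality holds, then $F=f\xi$ a.e.\ for a
constant vector $\xi\in\R^d$.
\end{Lemma}

\begin{proof}
Choose a unit vector $e$ with $e\cdot A(f,F)=|A(f,F)|$. Then
\[
\|f\|^{p-1}|A(f,F)|=\int_0^\infty|f|^{p-2}f\,(e\cdot F)\,d\nu
\le\int_0^\infty|f|^{p-1}|F|\,d\nu\le\|f\|^{p-1}\|F\| .
\]
Equality in the second inequality means that $|F|=c|f|$ a.e.\ for a constant
$c\ge0$. Equality in the first one then forces $F=cfe$ a.e.
\end{proof}

The second lemma allows test functions that fail to be differentiable at
their zeros.

\begin{Lemma}\label{L:test}
If $\f\ge0$ and $\f^p\in C^1_c(\omega)$, then
\[
\M(\omega)\int_\omega\f^p\,d\mu\le
\int_{\{\f>0\}}\big(|\ns\f|^2+\rH^2\f^2\big)^{p/2}\,d\mu .
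\]
\end{Lemma}

\begin{proof}
Each function in $C^1_c(\omega)$ is a $C^1$ limit of smooth functions
supported in a fixed compact subset of $\omega$. Hence the inequality that
defines $\M(\omega)$ holds on $C^1_c(\omega)$. Apply it to
$\f_\eps=(\f^p+\eps^p)^{1/p}-\eps\in C^1_c(\omega)$, where $\eps>0$. On
$\{\f>0\}$ we have $0\le\f_\eps\le\f$ and $|\ns\f_\eps|\le|\ns\f|$. On
$\{\f=0\}$ the function $\f_\eps$ takes its minimum value $0$, so
$\ns\f_\eps=0$ there. The claim follows because $\f_\eps\to\f$ uniformly as
$\eps\to0$.
\end{proof}

\section{Proofs}\label{S:proofs}

\paragraph{Proof of Theorem \ref{T:main}.}
Let $u\in C^\infty_c(\C)$, extended by zero, and let $U(z)=\|f_z\|$ be the
function in \eqref{eq:U}. For $z$ in a compact subset of
$\R^d\setminus\{0\}$, the integration in \eqref{eq:U} can be restricted to a
fixed bounded interval of finite $\nu$-measure. This is clear if $0\notin\C$,
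and follows from $\rH>0$ if $\C=\R^d$. As $|u|^p$ is of class $C^1$, we can
differentiate under the integral sign. We find that
$U^p\in C^1(\R^d\setminus\{0\})$ and
$\nabla(U^p)(z)=p\int_0^\infty|f_z|^{p-2}f_z\,F_z\,d\nu$, so that
\[
\nabla U(z)=A(f_z,F_z)\qquad\text{wherever }U(z)>0 .
\]

Let $\f$ be the restriction of $U$ to $\Sp$. Its support is a compact subset
of $\omega$: if $0\notin\C$ it lies in the radial projection of
$\operatorname{supp}u$, and otherwise $\omega=\Sp$. A change of variable in
\eqref{eq:U} shows that $U(r\sigma)=r^{-\rH}\f(\sigma)$. Therefore
\[
|\ns\f(\sigma)|^2+\rH^2\f(\sigma)^2=|\nabla U(\sigma)|^2
=|A(f_\sigma,F_\sigma)|^2\qquad\text{wherever }\f(\sigma)>0 .
\]
By \eqref{eq:polar} and Lemmas \ref{L:test} and \ref{L:holder},
\begin{equation}\label{eq:key}
\M(\omega)N(u)=\M(\omega)\int_\omega\f^p\,d\mu
\le\int_{\{\f>0\}}|A(f_\sigma,F_\sigma)|^p\,d\mu
\le\int_\omega\|F_\sigma\|^p\,d\mu=E(u).
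\end{equation}
Hence $m(\C)\ge\M(\omega)$.

Conversely, take $0\ne\psi\in C^\infty_c(\omega)$ and $\eta\in C^\infty_c(\R)$
with $\int_\R|\eta|^p\,ds=1$. For $\delta>0$, the function
$u_\delta(r\sigma)=r^{-\rH}\eta(\delta\log r)\psi(\sigma)$ belongs to
$C^\infty_c(\C)$. The substitution $s=\delta\log r$ gives
\[
m(\C)\le\frac{E(u_\delta)}{N(u_\delta)}=
\frac{\displaystyle\int_\omega\int_\R
\big(\eta^2|\ns\psi|^2+(\rH\eta-\delta\eta')^2\psi^2\big)^{p/2}\,ds\,d\mu}
{\displaystyle\int_\omega|\psi|^p\,d\mu}.
\]
As $\delta\to0$, the right hand side tends by dominated convergence to the
quotient of $\psi$ in the definition of $\M(\omega)$. Hence
$m(\C)\le\M(\omega)$. \hfill$\square$

\paragraph{Proof of Theorem \ref{T:strict}.}
The weights are continuous and positive outside the null set $\Sigma_0$. So
the elements of $\D$ are functions in
$W^{1,p}_{\rm loc}(\C\setminus\Sigma_0)$, and \eqref{eq:polar} holds for
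them. For $u\in\D$ and a.e.\ $\sigma\in\omega$, define
\[
R_u(\sigma)=\|F_\sigma\|^p-|A(f_\sigma,F_\sigma)|^p\quad
\text{if }\|f_\sigma\|>0,\qquad R_u(\sigma)=0\quad\text{otherwise.}
\]
Then $R_u\ge0$ by Lemma \ref{L:holder}. We claim that
\begin{equation}\label{eq:rem}
\int_\omega R_u\,d\mu\le E(u)-m(\C)N(u).
\end{equation}
For $u\in C^\infty_c(\C)$ this follows from the first inequality in
\eqref{eq:key} and Theorem \ref{T:main}. In general, take
$u_h\in C^\infty_c(\C)$ with $u_h\to u$ in $\D$, and let
$f^h_\sigma,F^h_\sigma$ correspond to $u_h$. By \eqref{eq:polar} applied to
$u_h-u$, along a subsequence we have
\begin{equation}\label{eq:rays}
\|f^h_\sigma-f_\sigma\|+\|F^h_\sigma-F_\sigma\|\to0
\qquad\text{for a.e. }\sigma\in\omega .
\end{equation}
The map $f\mapsto|f|^{p-2}f$ is continuous from $L^p(\nu)$ to
$L^{p/(p-1)}(\nu)$, so $A$ is continuous on its domain. Thus
$R_{u_h}\to R_u$ a.e.\ on $\{\|f_\sigma\|>0\}$, while $R_u=0\le R_{u_h}$
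elsewhere. Fatou's lemma gives \eqref{eq:rem}.

By \eqref{eq:rays}, the identity $t\,(f^h_\sigma)'=\sigma\cdot F^h_\sigma$
also passes to the limit. That is, for a.e.\ $\sigma\in\omega$,
\begin{equation}\label{eq:ode}
f_\sigma\in W^{1,p}_{\rm loc}(0,\infty)\qquad\text{and}\qquad
t\,f_\sigma'=\sigma\cdot F_\sigma .
\end{equation}

Suppose now that $u\ne0$ and $E(u)\le m(\C)N(u)$. Then $R_u=0$ a.e., by
\eqref{eq:rem}. Since $N(u)>0$, we can fix $\sigma$ such that
$0<\|f_\sigma\|<\infty$, $R_u(\sigma)=0$ and \eqref{eq:ode} holds. Lemma
\ref{L:holder} gives $F_\sigma=f_\sigma\xi$ for some $\xi\in\R^d$. Hence
$tf_\sigma'=\lambda f_\sigma$ with $\lambda=\sigma\cdot\xi$, and so
$f_\sigma(t)=ct^\lambda$ with $c\neq0$. But then
\[
\|f_\sigma\|^p=|c|^p\int_0^\infty t^{p(\lambda+\rH)-1}\,dt=\infty,
\]
a contradiction. \hfill$\square$

\begin{Remark}
We never used that the two integrals in \eqref{eq:polar} involve the same
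measure on $\omega$. Let $d\mu_0=|\Pi\sigma|^\tau d\sigma$ be finite on
compact subsets of $\omega$, and replace $\mu$ by $\mu_0$ in $N$ and in the
denominator of $\M(\omega)$. Both proofs remain valid as they stand. For
$\C=\R^d$ and $\tau=a-p-b+\gamma$, the weight in $N$ becomes
$|y|^{a-p-b+\gamma}|z|^{-\gamma}$. One thus recovers the equality of the
constants on $\R^d$ and on $\Sp$ in \cite[Theorems 1.2 and 1.3]{MN},
including the case $\gamma=b$, where the problem on the sphere lacks
compactness. When the constant is positive, the norms $E^{1/p}$ and
$(E+N)^{1/p}$ are equivalent, and one also recovers the non-attainment result
\cite[Theorem 1.4]{MN}.
\end{Remark}

\end{document}
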